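\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\br}[1]{\langle #1\rangle}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{On the painting of a transitive graph\\ by two random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent random walks paint a finite vertex-transitive graph,
and each site keeps the colour of its first visitor. Miller
conjectured that the number of sites of a given colour is
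asymptotically normal on a class of graphs that includes the tori of
dimension $d\geq 3$. We prove that, on arbitrary transitive graphs,
asymptotic normality holds if and only if
$\lambda_1^{-2}=o(\sum_k\lambda_k^{-2})$, where the $\lambda_k$ are the
nonzero eigenvalues of the Laplacian. Thus the conjecture is true for
the tori with $d\geq 4$ and false for $d=3$. Whenever the relaxation
time is negligible compared to the mean hitting time, we also find the
asymptotic variance and all limit laws. This covers the
two-dimensional torus. The limit laws are Gaussian with a random
variance, which depends only on the large-scale numbers of visits.
\\[.3cm]\textbf{Keywords:} competing random walks, vacant set,
potential kernel, transitive graphs, central limit theorem
\\[.3cm]\textbf{AMS 2010 subject classifications:}
Primary 60J10. Secondary 60F05, 60G50.
\end{abstract}

\section{Introduction and results}
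\label{s_intro}

We first describe the model and the spectral quantities that govern
it. Let $V$ be a set of $n$ sites, and let $P$ be a symmetric
irreducible transition matrix on~$V$. We always assume that $P$ is
\emph{lazy}, i.e., $P(x,x)\geq\frac12$, and \emph{transitive}, i.e.,
the permutations of~$V$ that preserve~$P$ act transitively. The main
example is the lazy simple random walk on a vertex-transitive graph.
Limits are taken along a sequence of such chains with $n\to\infty$,
whose index we omit.

Let $X^1,X^2$ be independent walks with transition matrix~$P$, started
from the uniform distribution. A site receives colour~$j$, for good,
if $X^j$ reaches it first. Ties are settled by fair coins. We study
\[
 D=\#\{\text{sites of colour }1\}-\#\{\text{sites of colour }2\}
\]
in the final picture. Colour~$1$ occupies $(n+D)/2$ sites, and
$\IE D=0$. Put
\[
 \tau^j_x=\min\{t\geq0: X^j_t=x\},\qquad
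 \tau_x=\tau^1_x\wedge\tau^2_x,\qquad U_t=\{x:\tau_x>t\},
\]
and let $u_t=|U_t|$ be the number of vacant sites at time~$t$.

We write $\br{f,h}=\sum_x f(x)h(x)$ and $\|f\|^2=\br{f,f}$. Let
$0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{n-1}\leq1$ be the
eigenvalues of $\Delta=I-P$. Let $\Delta^{-1}$ be the inverse
of~$\Delta$ on the functions orthogonal to~$\one$, extended by zero on
the constants. Define
\[
 H=\sum_{k\geq1}\frac1{\lambda_k},\qquad
 \eps=\frac1{\lambda_1H},\qquad
 g=\frac nH\Delta^{-1},\qquad g_x=g(x,\cdot).
\]
The number $H$ is the mean hitting time of a site, so $\eps$ compares
the relaxation time to the hitting time. The function $1-g$ is a
normalized potential kernel. The nonzero eigenvalues of~$g$ are
$\gamma_k=n/(H\lambda_k)$, and we set
\[
 \Sigma^2=\sum_{k\geq1}\gamma_k^2=\sum_{x,y}g(x,y)^2,
 \qquad \sigma^2=\Sigma^2-\frac{n^2}{2H}.
\]
The letters $c,C$ denote positive constants, which are universal unless
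we say otherwise. The following facts are standard (see~\cite{AF}); a
short proof is given in Section~\ref{s_aux}.

\begin{prop}
\label{p_basic}
\begin{itemize}
\item[(i)] The matrix $g$ is positive semidefinite, $g\one=0$, and
$|g(x,y)|\leq g(x,x)=1$. Also, $\|g_x\|^2=\Sigma^2/n$, and so
$\sum_y|g(x,y)|\leq\Sigma$.
\item[(ii)] We have $Pg_x(y)=g_x(y)+1/H$ for $y\neq x$. For a walk
started at~$z$,
\[
 \IE_z\tau^1_x=H(1-g(z,x)),\qquad \IP_z[\tau^1_x>t]\leq Ce^{-ct/H}.
\]
\item[(iii)] We have $H\geq n-1$, $\gamma_1=\eps n$,
$\max\{1/n,1/H\}\leq\eps\leq1$, and
\[
 \max\{n,\;n^2/H,\;\gamma_1^2\}\leq\Sigma^2\leq\eps n^2 .
\]
In particular, $\frac12\Sigma^2\leq\sigma^2\leq\Sigma^2$.
\end{itemize}
\end{prop}

The model goes back to Gomes J\'unior, Lucena, da Silva and
Hilhorst~\cite{GLSH}, who considered it in dimension one. The closest
earlier work is that of Miller~\cite{Mil}. He studied the asymptotics
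of $\Var D$ for a class of rapidly mixing, locally transient transitive
graphs. On the torus $\Z_\ell^d$ the variance is of order $\ell^4$,
$\ell^4\ln\ell$ and $\ell^d$ for $d=3$, $d=4$ and $d\geq5$,
respectively. On the basis of simulations, he conjectured that~$D$ is
asymptotically normal throughout this class. Variances for the vacant
set on the same tori were later computed by Dey and Kim~\cite{DK}. The
two-dimensional torus is outside the scope of both papers, and we know
of no earlier limit law for~$D$ on a torus of dimension $d\geq2$.

Let $I_0(x)=\sum_{r\geq0}(x/2)^{2r}/(r!)^2$ be the modified Bessel
function. The next theorem is the core of the paper.

\begin{theo}
\label{t_main}
Assume that $\eps\to0$. Then $\Var D\sim\sigma^2$. Assume also that
$\gamma_k/\sigma\to a_k$ for every $k\geq1$, as is always the case
along a subsequence. Then $a_0^2:=1-\sum_{k\geq1}a_k^2\geq0$ and, for
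every $\theta\in\R$,
\begin{equation}
\label{main}
 \IE e^{i\theta D/\sigma}\longrightarrow
 e^{-a_0^2\theta^2/2}\prod_{k\geq1}I_0(2a_k\theta)^{-1/2}.
\end{equation}
The limit is the centred Gaussian law with the random variance
\begin{equation}
\label{Theta}
 \Theta=a_0^2+4\sum_{k\geq1}a_k^2\int_0^\infty e^{-2s}B_k(s)^2\,ds,
\end{equation}
where the $B_k$ are independent standard Brownian motions.
\end{theo}

Expanding~\eqref{main} at $\theta=0$, one sees that the limit has
variance~$1$ and fourth cumulant $3\sum_{k\geq1}a_k^4$. Hence it is
normal only if $a_1=0$. For tori we obtain the following.

\begin{cor}
\label{c_torus}
Consider the lazy simple random walk on $\Z_\ell^d$, with $d$ fixed and
$\ell\to\infty$. If $d\geq4$, then $D/\sqrt{\Var D}$ converges in law to
a standard normal variable. If $d\in\{2,3\}$, then
$\Var D\sim b_\ell^2\sum_{\kappa\in\Z^d\setminus\{0\}}|\kappa|^{-4}$ and
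\[
 \IE e^{i\theta D/b_\ell}\longrightarrow
 \prod_{\kappa\in\Z^d\setminus\{0\}}I_0\big(2\theta|\kappa|^{-2}\big)^{-1/2},
 \qquad
 b_\ell=\begin{cases}\ell^2/(2\pi\ln\ell),& d=2,\\
 3\ell^2/(2\pi^2G_3),& d=3,\end{cases}
\]
where $G_d$ is the Green's function at the origin of the simple random
walk on~$\Z^d$. These two limits are not normal.
\end{cor}

To see this, recall that the eigenvalues are
$\frac1{2d}\sum_{i}(1-\cos(2\pi\kappa_i/\ell))$, with
$\kappa\in\Z^d\cap(-\ell/2,\ell/2]^d$. They are of order
$|\kappa|^2/\ell^2$ uniformly, and asymptotic to
$\pi^2|\kappa|^2/(d\ell^2)$ for fixed~$\kappa$. Summation gives
$H\sim\frac4\pi\ell^2\ln\ell$ for $d=2$ and $H\sim2G_d\ell^d$ for
$d\geq3$, so $\eps\to0$. For $d\geq4$ the series $\sum|\kappa|^{-4}$
diverges, and so all the $a_k$ vanish. For $d\leq3$ it converges, the
eigenvalue of~$g$ indexed by~$\kappa$ is asymptotic to
$b_\ell|\kappa|^{-2}$, and $n^2/H=o(b_\ell^2)$. Thus $a_0=0$ by
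dominated convergence, and the corollary follows.

In particular, Miller's conjecture fails for $d=3$. The normalized
fourth cumulant there is only about $0.08$, which is hard to detect in
a simulation.

The assumption of Theorem~\ref{t_main} is exactly what is needed for
the two colours to get asymptotically equal shares. It implies
$\Var D=o(n^2)$ by Proposition~\ref{p_basic}(iii), and conversely we
have

\begin{prop}
\label{p_slow}
For each $\eps_0>0$ there is $p>0$ such that $\IP[D\geq n/4]\geq p$
whenever $\eps\geq\eps_0$ and $n$ is large enough.
\end{prop}

Together, these results decide the question of normality for all
transitive chains.

\begin{theo}
\label{t_iff}
The variables $D/\sqrt{\Var D}$ converge in law to a standard normal
variable if and only if
\begin{equation}
\label{crit}
 \lambda_1^{-2}=o\Big(\sum_{k\geq1}\lambda_k^{-2}\Big).
\end{equation}
\end{theo}

For example, \eqref{crit} holds if $\lambda_1^{-1}=o(\sqrt n)$. This
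includes hypercubes, expanders and the random transposition walk. For
cover times of transitive graphs, a sharp criterion for the universal
(Gumbel) behaviour was found in~\cite{BHT}.

\begin{rem}
Both theorems hold for continuous-time walks, with $\Sigma$ in place
of~$\sigma$. Indeed, replace $P$ by $(1-\delta)I+\delta P$. This
leaves~$g$ and~$\eps$ unchanged and divides~$H$ by~$\delta$. For
fixed~$n$, the law of~$D$ tends to the continuous-time law as
$\delta\to0$. It is then enough to let $\delta\to0$ fast enough
with~$n$.
\end{rem}

One step of the proof parallels an idea of Gantert, Popov and
Vachkovskaia~\cite{GPV}, who studied the planar walk conditioned to
avoid the origin. Using two-point estimates for the potential kernel,
they showed that the vacant proportion of a large set is essentially an
exponential function of one \emph{count}, the number of excursions. Its
limit law can then be read off from the law of that count. We need a similar
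principle at the level of fluctuations, and for counts that vary in
space; this version is Lemma~\ref{l_counts}. We combine it with an
identity for the bracket of a martingale built from the potential
kernel.

\section{Some auxiliary facts and proof of Proposition~\ref{p_basic}}
\label{s_aux}

We write $O_p(b)$ for a random variable whose $L^p$ norm is at
most~$Cb$. Let $(\FF_t)$ be the filtration of the two walks. For a
process~$Y$ we put $dY_t=Y_{t+1}-Y_t$. For martingales, $\br{Y}_t$ and
$\br{Y,Y'}_t$ denote the predictable brackets. For functions on~$V$,
let
\[
 \Gamma(f,h)(y)=\sum_{y'}P(y,y')\big(f(y')-f(y)\big)\big(h(y')-h(y)\big),
 \qquad \Gamma(f)=\Gamma(f,f),
\]
and let $\EE(f)=\br{f,\Delta f}=\frac12\sum_y\Gamma(f)(y)$. We assume
$n\geq4$.

\begin{proof}[Proof of Proposition~\ref{p_basic}]
The matrix $g$ is invariant under the symmetries of~$P$. Hence its
diagonal entries are equal, and so are the norms of its rows. Since it
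is positive semidefinite with trace~$n$, we get~(i).

Next, $\Delta g_x=(n\delta_x-\one)/H$. So $g_x(X^1_t)-t/H$, stopped
at~$\tau^1_x$, is a martingale, and optional stopping gives the mean
hitting time. This mean is at most~$2H$ from every site, so the tail
bound follows from Markov's inequality and the Markov property.

For~(iii), use $n-1\leq H\leq(n-1)/\lambda_1$ and
$n/H\leq\gamma_k\leq\gamma_1$, together with
$\sum_k\gamma_k=\sum_xg(x,x)^2=n$.
\end{proof}

We now prove the two-point estimate on which everything else rests.

\begin{lem}
\label{l_two}
If $\br{f,\one}=0$, then, for arbitrary starting points of the two
walks,
\[
 \IE\br{f,\one_{U_t}}^2\leq C\gamma_1\|f\|^2e^{-ct/H}.
\]
\end{lem}

\begin{proof}
Consider first a single walk~$X$ started at~$z$, and an arbitrary~$f$.
Let $h_t$ be equal to~$f$ on the sites that $X$ has not visited by
time~$t$, and to~$0$ elsewhere. Put $S_t=\br{h_t,\one}$ and
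$\|h\|_g^2=\br{h,gh}$, and define
\[
 \Psi_t=\|h_t-S_t\delta_{X_t}\|_g^2=\|h_t\|_g^2-2S_t\,(gh_t)(X_t)+S_t^2 .
\]
Note that
$h_{t+1}-S_{t+1}\delta_{X_{t+1}}=h_t-S_t\delta_{X_{t+1}}$. Since
$h_t(X_t)=0$, Proposition~\ref{p_basic}(ii) gives
$P(gh_t)(X_t)=(gh_t)(X_t)+S_t/H$. Therefore
\begin{equation}
\label{Psi}
 \IE\Psi_{t+1}=\IE\Psi_t-\frac2H\IE S_t^2 .
\end{equation}
As $\|\delta_y\|_g=1$, the triangle inequality yields
$\Psi_t\leq2S_t^2+2\|h_t\|_g^2$ and $S_t^2\leq2\Psi_t+2\|h_t\|_g^2$.
Moreover,
\[
 \IE\|h_t\|_g^2\leq\gamma_1\IE\|h_t\|^2\leq C\gamma_1\|f\|^2e^{-ct/H},
 \qquad \Psi_0=\|f-\br{f,\one}\delta_z\|_g^2 .
\]
By~\eqref{Psi},
$\IE\Psi_{t+1}\leq(1-\frac1H)\IE\Psi_t+\frac2H\IE\|h_t\|_g^2$.
Iterating, we find
\begin{equation}
\label{onewalk}
 \IE S_t^2\leq C\big(\br{f,\one}^2+\gamma_1\|f\|^2\big)e^{-ct/H}.
\end{equation}
For two walks, condition on~$X^2$ and apply~\eqref{onewalk} to~$X^1$,
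with $f$ replaced by $x\mapsto f(x)\one\{\tau^2_x>t\}$. The square of
the sum of this function is then controlled by~\eqref{onewalk}
for~$X^2$.
\end{proof}

Summing~\eqref{Psi} over~$t$ gives
$\IE_z(\tau^1_x\wedge\tau^1_y)=\frac H2(a(z,x)+a(z,y)-a(x,y))$ with
$a=1-g$. This is the combination of potential kernels that appears in
the hitting formula of \cite[Proposition~1.1]{GPV}.

Next, consider an \emph{array} $\psi=(\psi_x)_{x\in V}$ of functions
on~$V$, such as $g=(g_x)$. Write $\|\psi\|^2=\sum_x\|\psi_x\|^2$ and
$\EE(\psi)=\sum_x\EE(\psi_x)$. For $j=1,2$, define the martingale
\[
 M^j_t[\psi]=\sum_{s<t}\sum_{x\in U_s}
 \big(\psi_x(X^j_{s+1})-P\psi_x(X^j_s)\big),
\]
and let $M[\psi]=M^1[\psi]+M^2[\psi]$. Martingales with different
superscripts are orthogonal. Also, let
$A^j_t=\{x:\tau^j_x=\tau_x\leq t\}$.

The next lemma replaces additive functionals by martingales, in the
manner of~\cite{KV}. Its proof uses the spectrum of the killed walk as
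in~\cite{AB}.

\begin{lem}
\label{l_mart}
Assume that $\sum_x\psi_x\equiv0$. Then
\begin{align}
 \IE\Big(\sum_{x\in U_t}\psi_x(X^j_t)\Big)^2
 &\leq C\eps\|\psi\|^2e^{-ct/H},\label{point}\\
 \IE M^j_\infty[\psi]^2&\leq C\lambda_1^{-1}\EE(\psi).\label{energy}
\end{align}
If also $\br{\psi_x,\one}=0$ for all~$x$, then for every deterministic
$t\leq\infty$,
\begin{equation}
\label{dynkin}
 \sum_{x\in A^j_t}\psi_x(x)+\sum_{s<t}\sum_{x\in U_s}\Delta\psi_x(X^j_s)
 =M^j_t[\psi]+O_2\big(\eps^{1/4}\|\psi\|\big).
\end{equation}
\end{lem}

\begin{proof}
By time reversal, $(X^j_t,U_t)$ has the law of $(X^j_0,U_t)$. So
\eqref{point} follows from Lemma~\ref{l_two}, applied to
$f(x)=\psi_x(z)$ and averaged over the starting point~$z$.

Similarly, let $f_{z,z'}(x)=\psi_x(z')-\psi_x(z)$. Then
\begin{align*}
 \IE\big(dM^j_t[\psi]\big)^2
 &\leq\frac1n\sum_{z,z'}P(z,z')\,
 \IE\big[\br{f_{z,z'},\one_{U_t}}^2\mid X^j_0=z\big]\\
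 &\leq C\eps\,\EE(\psi)e^{-ct/H}.
\end{align*}
Summing over~$t$ gives~\eqref{energy}, because $\eps H=\lambda_1^{-1}$.

To prove~\eqref{dynkin}, take $j=1$ and write $t_x=\tau^2_x$. Expand
$\psi_x(X^1_{t\wedge\tau_x})-\psi_x(X^1_0)$ as the sum of its
increments, and sum over~$x$. This shows that the left-hand side
of~\eqref{dynkin} equals
\[
 M^1_t[\psi]-\sum_{x\in U_t}\psi_x(X^1_t)-\sum_xY_x,\qquad
 Y_x=\psi_x(X^1_{t_x})\one\{t_x\leq t,\ \tau^1_x>t_x\}.
\]
In view of~\eqref{point}, it remains to bound $\sum_xY_x$.

Let $Q_y$ be the restriction of~$P$ to $V\setminus\{y\}$. Let $1-\mu$
be its largest eigenvalue, and let $e$ be a corresponding unit
eigenvector, with $e(y)=0$. By interlacing, the other eigenvalues
of~$Q_y$ lie in $[0,\beta]$, where $\beta=1-\lambda_1$. Since
$H=\IE\tau^1_y\leq\sum_{r\geq0}(1-\mu)^r$, we have
$\EE(e)=\mu\leq1/H$. Hence the component of~$e$ orthogonal to~$\one$
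has squared norm at most $\mu/\lambda_1\leq\eps$. As $\psi_y$ is
orthogonal to~$\one$, it follows that
\[
 \|Q_y^r\psi_y\|\leq(\sqrt\eps+\beta^r)\|\psi_y\|,\qquad r\geq0.
\]
If $t_x\leq t_y$, the Markov property at time~$t_x$ and the
Cauchy--Schwarz inequality now give
\begin{equation}
\label{YY}
 \big|\IE[Y_xY_y\mid X^2]\big|\leq
 n^{-1}\big(\sqrt\eps+\beta^{|t_x-t_y|}\big)\|\psi_x\|\,\|\psi_y\| .
\end{equation}

Put $R=(I-\beta P)^{-1}$. For $k\geq1$ we have
$1-\beta(1-\lambda_k)\leq2\lambda_k$, so $R(y,y)\geq H/(2n)$. By the
strong Markov property at~$t_x$,
\[
 \IE\sum_{y:\,t_y\geq t_x}\beta^{t_y-t_x}
 \leq\sum_y\frac{R(x,y)}{R(y,y)}\leq\frac{2n}{\lambda_1H}=2\eps n.
\]
So the entries of the symmetric matrix
$(\IE\beta^{|t_x-t_y|})_{x,y}$ add up to at most $4\eps n^2$. By
transitivity, each of its row sums is at most $4\eps n$. Together
with~\eqref{YY}, this gives
$\IE(\sum_xY_x)^2\leq(\sqrt\eps+4\eps)\|\psi\|^2$.
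\end{proof}

We close this section with two small observations. First, let $J$ be
the number of sites with $\tau^1_x=\tau^2_x$. Each site has this
property with probability at most~$1/n$. Since $J\leq n$, we get
\begin{equation}
\label{ties}
 \IE J\leq1,\qquad \IE J^2\leq n\leq\Sigma^2 .
\end{equation}
Second, put $\alpha=2/H$ and $\rho_t=(1-\alpha)^t$. The equation
$y_t=-\alpha\sum_{s<t}y_s+r_t$ has the solution
$y_t=r_t-\alpha\sum_{s<t}\rho_{t-1-s}r_s$. Therefore
\begin{equation}
\label{stable}
 \|y_t\|_{L^2}\leq2\max_{s\leq t}\|r_s\|_{L^2}.
\end{equation}

\section{Proofs of the main results}
\label{s_proofs}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Here is the plan. Up to a small error, $D$ is the final value of a
martingale~$N$. The bracket of~$N$ is $\sigma^2$ plus a term that sees
the vacant set only through the first few eigenfunctions. On these
eigenfunctions, the vacant set is determined by the numbers of visits
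of the two walks taken together. These counts are asymptotically
Gaussian and orthogonal to~$N$. Conditionally on them, $N$ is therefore
asymptotically normal, with a variance that we can compute.

We use Proposition~\ref{p_basic}(iii) freely, in particular in the form
\[
 \Sigma/n\leq\sqrt\eps,\qquad \max\{1,n/H\}\leq\sqrt\eps\,\Sigma .
\]

\medskip\noindent\textit{Step 1: the martingale.}
Let $N=M^1[g]-M^2[g]$ and $q=\|N_\infty\|_{L^2}$, which is finite
by~\eqref{energy}. Formula~\eqref{dynkin} for $\psi=g$ reads
\begin{equation}
\label{Aj}
 |A^j_t|=\frac1H\sum_{s<t}u_s+M^j_t[g]+O_2(\eps^{1/4}\Sigma).
\end{equation}
Now, $D$ differs from $|A^1_\infty|-|A^2_\infty|$ by a sum of $J$ fair
signs. Taking the difference of the two equations~\eqref{Aj}, we get
\begin{equation}
\label{DN}
 D=N_\infty+O_2(\eps^{1/4}\Sigma).
\end{equation}
By~\eqref{ties}, $|A^1_t|+|A^2_t|=n-u_t+O_2(\Sigma)$. So the sum of the
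two equations gives $u_t=n-\alpha\sum_{s<t}u_s+O_2(\Sigma+q)$.
By~\eqref{stable}, uniformly in~$t$,
\begin{equation}
\label{LLN}
 u_t=n\rho_t+O_2(\Sigma+q).
\end{equation}

\medskip\noindent\textit{Step 2: the bracket.}
Put $F_t=g\one_{U_t}$, with $U_{-1}=V$, and let
$F^*=\sup_{t,y}|F_t(y)|$. Note that $F^*\leq\Sigma$, and that $F_t=0$
both for $t=-1$ and for all large~$t$. We have
$\br{N}_\infty=\sum_t(v^1_t+v^2_t)$, where
\[
 v^j_t=\Var\big(F_t(X^j_{t+1})\mid\FF_t\big)
 =\IE\big[F_t(X^j_{t+1})^2\mid\FF_t\big]-\big(F_t(X^j_t)+u_t/H\big)^2 .
\]
Removing the conditional expectation from the last expression changes
$\sum_tv^j_t$ by the final value of a martingale~$K$ with
$\br{K}_\infty\leq4(F^*)^2\br{N}_\infty$. By the inequality
$\IE|K_\infty|\leq3\,\IE\br{K}_\infty^{1/2}$ (see~\cite{Bur}), this
change is $O_1(q\|F^*\|_{L^2})$.

We next show that the squares almost cancel. Let
$E_t=U_{t-1}\setminus U_t$, a subset of $\{X^1_t,X^2_t\}$. After a shift
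of the time index,
\begin{multline*}
 \sum_j\sum_{t\geq0}\big(F_t(X^j_{t+1})^2-F_t(X^j_t)^2\big)\\
 =\sum_{t\geq0}\sum_{x\in E_t}\sum_j g(x,X^j_t)\,(F_{t-1}+F_t)(X^j_t).
\end{multline*}
For each $x\in E_t$, select one index~$j$ with $X^j_t=x$. The selected
terms add up to
\[
 \sum_{t\geq0}\big(\br{\one_{U_{t-1}},g\one_{U_{t-1}}}
 -\br{\one_{U_t},g\one_{U_t}}\big)=\br{\one,g\one}=0 .
\]
The sum of the other terms is bounded in absolute value by
\[
 2F^*\sum_x\big(|g(x,X^1_{\tau^2_x})|+|g(x,X^2_{\tau^1_x})|\big).
\]
Each of the $2n$ summands has $L^2$ norm $\Sigma/n$, since the walks
are independent and stationary. We have shown that
\begin{equation}
\label{QV1}
 \br{N}_\infty=-\frac2H\sum_{j,t}u_tF_t(X^j_t)-\frac2{H^2}\sum_tu_t^2
 +O_1\big((\Sigma+q)\|F^*\|_{L^2}\big).
\end{equation}

By~\eqref{point},
$\|F_t(X^j_t)\|_{L^2}\leq C\sqrt\eps\,\Sigma e^{-ct/H}$. Also,
$\|u_t\|_{L^2}\leq Cne^{-ct/H}$. So by~\eqref{LLN} we may replace $u_t$
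by $n\rho_t$ in~\eqref{QV1}, at the cost of
$O_1(\sqrt\eps\,\Sigma(\Sigma+q))$. The second term then becomes
$-\frac{n^2}{2H}(1+O(1/H))$.

For the first term, we apply~\eqref{dynkin} to the matrix square~$g^2$.
It satisfies $\Delta g^2=\frac nHg$, $g^2(x,x)=\Sigma^2/n$ and
$\|g^2\|\leq\Sigma^2$. Thus
\[
 \frac nH\sum_j\sum_{s<t}F_s(X^j_s)
 =-\frac{\Sigma^2}n\big(|A^1_t|+|A^2_t|\big)+M_t[g^2]
 +O_2(\eps^{1/4}\Sigma^2).
\]
Average this over $t\geq1$ with the weights $\alpha\rho_{t-1}$, which
turns $\sum_{s<t}y_s$ into $\sum_s\rho_sy_s$. By~\eqref{LLN}, the
average of $|A^1_t|+|A^2_t|$ is $n/(2-\alpha)+O_2(\Sigma+q)$.
Substituting in~\eqref{QV1}, we obtain
\begin{equation}
\label{QV2}
 \br{N}_\infty=\sigma^2-2\sum_t\rho_t\,dM_t[g^2]
 +O_1\big((\Sigma+q)(\eps^{1/4}\Sigma+\|F^*\|_{L^2})\big).
\end{equation}
Taking expectations gives $q^2\leq C\Sigma(\Sigma+q)$. Hence
$q\leq C\Sigma$.

Let us now prove that
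\begin{equation}
\label{Fstar}
 \|F^*\|_{L^2}=o(\Sigma).
\end{equation}
For an integer $r\geq1$, write $g_y=P^rg_y+\sum_{i<r}P^i\Delta g_y$.
The $\ell^1$ norm of $\Delta g_y$ is at most $2n/H$. So, with
$f_t=\one_{U_t}-(u_t/n)\one$,
\[
 \|F_t\|_\infty\leq\frac{2rn}H+\frac\Sigma{\sqrt n}\|P^rf_t\| .
\]
Expanding $f_t$ in eigenfunctions and using Lemma~\ref{l_two}, we get
\[
 \IE\|P^rf_t\|^2\leq C\gamma_1\sum_{k\geq1}e^{-2r\lambda_k}
 \leq C\gamma_1\sum_{k\geq1}(r\lambda_k)^{-2}
 =C\gamma_1\Big(\frac{H\Sigma}{nr}\Big)^2 .
\]
The choice $r=\lceil\eps^{1/4}H\Sigma/n\rceil$ gives
$\IE\|F_t\|_\infty\leq C\eps^{1/4}\Sigma$ for each~$t$.

On the other hand, $\|F_t-F_s\|_\infty\leq\Sigma\sqrt{(u_s-u_t)/n}$ for
$s<t$. Fix $\delta>0$, and cut $[0,\infty]$ into $O(1/\delta)$
intervals on each of which $\rho$ drops by at most~$\delta$. Apply the
bound on $\IE\|F_t\|_\infty$ and~\eqref{LLN} at their endpoints. This
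shows that $\IP[F^*>2\sqrt\delta\,\Sigma]\to0$. Since $F^*\leq\Sigma$,
\eqref{Fstar} follows.

Thus \eqref{QV2} becomes
\begin{equation}
\label{QV3}
 \br{N}_\infty=\sigma^2-2\sum_t\rho_t\,dM_t[g^2]+o(\Sigma^2)
 \quad\text{in }L^1 .
\end{equation}
In particular $q^2\sim\sigma^2$, and \eqref{DN} gives
$\Var D\sim\sigma^2$.

\medskip\noindent\textit{Step 3: the counts.}
From now on, assume that $\gamma_k/\sigma\to a_k$. For fixed~$m$ and
large~$n$,
\[
 \sum_{k>m}\gamma_k^2\geq\frac nH(n-m\gamma_1)\geq\frac{n^2}{2H},
\]
so that $\sum_{k\leq m}\gamma_k^2\leq\sigma^2$. Hence $a_0^2\geq0$.

Call $m$ \emph{admissible} if $m=0$ or $a_m>a_{m+1}$. Since the
sequence $(a_k)_{k\geq1}$ decreases to~$0$, we can make $a_{m+1}$
arbitrarily small with $m$ admissible. In this step we fix an
admissible $m\geq1$ (if there is one) and $A>0$. Constants may depend
on $m$, $a_m$ and~$A$. For $k\leq m$ we have
\[
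 \gamma_k\asymp\Sigma\asymp\eps n,\qquad
 \lambda_k\asymp\lambda_1\to0 .
\]

Let $\phi_1,\phi_2,\ldots$ be orthogonal real eigenfunctions with
$\|\phi_k\|^2=n$. For large~$n$ we have $\lambda_m<\lambda_{m+1}$, so
the kernel $\sum_{k\leq m}\phi_k(y)\phi_k(y')$ is invariant under the
symmetries of~$P$. Therefore $\sum_{k\leq m}\phi_k^2$ and
$\sum_{k\leq m}\Gamma(\phi_k)$ are constant functions, and
\begin{equation}
\label{deloc}
 |\phi_k|\leq\sqrt m,\qquad \Gamma(\phi_k)\leq C\lambda_1
 \qquad(k\leq m).
\end{equation}
Define the martingales
\[
 w_k(t)=\sum_j\Big(\phi_k(X^j_t)-\phi_k(X^j_0)
 +\lambda_k\sum_{s<t}\phi_k(X^j_s)\Big),\qquad
 W_k=\frac{w_k}{\sqrt{2\lambda_kH}} .
\]
Up to a bounded term, $w_k(t)=\lambda_k\br{\phi_k,L_t}$, where $L_t(y)$
is the total number of visits of the two walks to~$y$ before time~$t$.

By~\eqref{deloc}, the increments of~$W_k$ are at most $C\sqrt\eps$ in
absolute value, and $d\br{W_k}_t\leq C/H$. Each walk contributes
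\[
 \big(\Gamma(\phi_k,\phi_l)-\lambda_k\lambda_l\phi_k\phi_l\big)(X^j_t)
\]
to $d\br{w_k,w_l}_t$. This function is bounded by $C\lambda_1$ and has
mean $(2\lambda_k-\lambda_k^2)\delta_{kl}$. For any function~$f$, the
spectral gap gives
$\Var\sum_{s<t}f(X^j_s)\leq2t\lambda_1^{-1}\|f\|_\infty^2$. Hence
$\br{W_k,W_l}_{\lfloor s/\alpha\rfloor}\to s\delta_{kl}$ in
probability. By the functional central limit theorem for martingales
with vanishing jumps and converging brackets
\cite[Theorem~7.1.4]{EK},
\begin{equation}
\label{FCLT}
 \big(W_k(\lfloor s/\alpha\rfloor)\big)_{k\leq m,\,s\geq0}
 \Longrightarrow\big(B_k(s)\big)_{k\leq m,\,s\geq0}.
\end{equation}

The first claim of the next lemma is the linearized form of the
statement that the vacant density is $\exp(-nL_t/H)$ on large scales.
Its main term is of order $\Sigma/\sqrt\eps$ when $t\asymp H$.

\begin{lem}
\label{l_counts}
Uniformly in $k\leq m$ and $t\leq AH$,
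\begin{align}
 \br{\phi_k,\one_{U_t}}&=-\gamma_k\rho_{t-1}w_k(t)+O_2(\Sigma),
 \label{counts}\\
 \br{N,W_k}_t&=O_2(\sqrt\eps\,\Sigma).\label{orth}
\end{align}
\end{lem}

\begin{proof}
We drop the index~$k$ and write $\hat u_t=\br{\phi,\one_{U_t}}$.

For~\eqref{counts}, take $\psi_x=\phi(x)g_x-\frac\gamma n\phi$. This
array satisfies both assumptions of Lemma~\ref{l_mart}, and
\[
 \|\psi\|\leq C\Sigma,\qquad
 \psi_x(x)=\Big(1-\frac\gamma n\Big)\phi(x),\qquad
 \Delta\psi_x(y)=-\frac{\phi(x)+\phi(y)}H\quad(y\neq x).
\]
We claim that $M^j_t[\psi]=O_2(\Sigma)$. Write
$\psi_x=\phi g_x-\chi_x$, where
\[
 \chi_x=\eta_xg_x+\frac\gamma n\phi,\qquad \eta_x=\phi-\phi(x).
\]
The increments of the martingale of the array $(\phi g_x)_x$ have
conditional variances at most
\[
 \Gamma(\phi F_t)(X^j_t)\leq
 2m\big(v^j_t+u_t^2/H^2\big)+C\lambda_1F_t(X^j_t)^2 .
\]
By~\eqref{point}, their expected sum is at most
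$C(q^2+n^2/H+\lambda_1H\eps\Sigma^2)\leq C\Sigma^2$.

For the array~$\chi$, we use the identity
\[
 \EE(\eta h)=\br{\eta^2h,\Delta h}
 +\frac12\sum_{y,y'}P(y,y')h(y)h(y')\big(\eta(y)-\eta(y')\big)^2 .
\]
Since $\eta_x(x)=0$, it gives
$\EE(\eta_xg_x)\leq C\Sigma/H+C\lambda_1\Sigma^2/n$. As
$n/H=\lambda_1\gamma_1$, we get $\EE(\chi)\leq C\lambda_1\Sigma^2$.
Also $\sum_x\chi_x\equiv0$, so \eqref{energy} applies to~$\chi$ and
proves the claim.

Now sum~\eqref{dynkin} over~$j$. Using \eqref{ties} and
$|\hat u_t|\leq n$, we obtain
\[
 \hat u_t=-\alpha\sum_{s<t}\hat u_s
 -\frac1H\sum_{s<t}u_s\sum_j\phi(X^j_s)+O_2(\Sigma).
\]
By~\eqref{LLN}, replacing $u_s$ by $n\rho_s$ costs $O_2(\Sigma)$. Next,
$\frac nH\sum_j\phi(X^j_s)$ equals $\gamma\,dw(s)$ minus $\gamma$ times
the increment of the bounded process $\sum_j\phi(X^j_s)$. Summation by
parts therefore gives
\[
 \hat u_t=-\alpha\sum_{s<t}\hat u_s-\gamma\sum_{s<t}\rho_s\,dw(s)
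 +O_2(\Sigma).
\]
The process $-\gamma\rho_{t-1}w(t)$ solves this equation without the
error term. So \eqref{counts} follows from~\eqref{stable}.

We turn to~\eqref{orth}. We have
\[
 d\br{N,w}_s=\sum_j(-1)^{j-1}
 \Big(\Gamma(F_s,\phi)(X^j_s)+\frac{\lambda u_s}H\phi(X^j_s)\Big).
\]
The terms containing~$u_s$ contribute $O_2(\lambda n)$ in total, and
$\lambda n=n^2/(H\gamma)\leq C\Sigma$.

For the other terms, take $\psi_x=\Delta^{-1}\Gamma(g_x,\phi)$. This
array also satisfies both assumptions of Lemma~\ref{l_mart}.
Symmetrizing in $y,y'$, one checks that for all $f,h$,
\begin{equation}
\label{parts}
 \br{h,\Gamma(f,\phi)}+\br{f,\Gamma(h,\phi)}=2\lambda\br{hf,\phi}.
\end{equation}
Take $f=g_x$ and $h=\psi_x$. Using \eqref{deloc} and
$\lambda_1\|\psi_x\|^2\leq\EE(\psi_x)$, we get
\[
 \EE(\psi_x)=\br{\psi_x,\Gamma(g_x,\phi)}
 \leq C\sqrt{\lambda_1}\,\|g_x\|\,\EE(\psi_x)^{1/2}.
\]
Hence $\EE(\psi)\leq C\lambda_1\Sigma^2$ and $\|\psi\|\leq C\Sigma$.
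Taking instead $f=h=g_x$ in~\eqref{parts} gives
\[
 \psi_x(x)=\frac Hn\br{g_x,\Gamma(g_x,\phi)}
 =\frac1\gamma\sum_yg(x,y)^2\phi(y),
\]
so $\sum_x|\psi_x(x)|\leq C\Sigma$.

Let $\bar\Gamma_x$ be the mean of $\Gamma(g_x,\phi)$ over~$V$, so that
$\Delta\psi_x=\Gamma(g_x,\phi)-\bar\Gamma_x$. By \eqref{energy}
and~\eqref{dynkin},
\[
 \sum_{s<t}\Gamma(F_s,\phi)(X^j_s)
 =\sum_{s<t}\sum_{x\in U_s}\bar\Gamma_x+O_2(\Sigma).
\]
The main term does not depend on~$j$, so it cancels. Thus
$\br{N,w}_t=O_2(\Sigma)$, and \eqref{orth} follows because
$\lambda H\geq1/\eps$.
\end{proof}

\noindent\textit{Step 4: the limit of the bracket.}
For admissible~$m$, split $g^2=\psi'+\psi''$, where
\[
 \psi'_x=\frac1n\sum_{k\leq m}\gamma_k^2\phi_k(x)\phi_k .
\]
By~\eqref{energy}, with universal constants,
\[
 \IE M_\infty[\psi'']^2\leq C\gamma_1\sum_{k>m}\gamma_k^3
 \leq C\gamma_{m+1}\Sigma^3,\qquad \IE M_\infty[g^2]^2\leq C\Sigma^4 .
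\]
So in the sum in~\eqref{QV3} we may discard first the times $t\geq AH$
and then the array~$\psi''$. The $L^2$ norm of the error is at most
$C(e^{-2A}+\sqrt{a_{m+1}}+o(1))\sigma^2$. What remains involves
\[
 dM_t[\psi']=\sum_{k\leq m}\frac{\gamma_k^2}n
 \br{\phi_k,\one_{U_t}}\,dw_k(t).
\]
We insert~\eqref{counts} here. Since $d\br{w_k}_t\leq C\lambda_1$, its
error term contributes
$O_2(\gamma_1^2n^{-1}\Sigma\sqrt{\lambda_1H})=O_2(\sqrt\eps\,\Sigma^2)$.
Consequently,
\[
 \frac{\br{N}_\infty}{\sigma^2}=1+4\sum_{k\leq m}\frac{\gamma_k^2}{\sigma^2}
 \sum_{t<AH}\rho_t\rho_{t-1}W_k(t)\,dW_k(t)+\mathrm{err},
\]
where $\limsup\IE|\mathrm{err}|\leq C(e^{-2A}+\sqrt{a_{m+1}})$ with a
universal~$C$.

Write $2W_k\,dW_k=d(W_k^2)-(dW_k)^2$ and sum by parts. Since the
increments are $O(\sqrt\eps)$, we may replace $(dW_k)^2$ by
$d\br{W_k}$ with an error that vanishes in~$L^2$. By \eqref{FCLT} and
It\^o's formula, the inner sum then converges to
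$\int_0^{2A}e^{-2s}B_k\,dB_k$, jointly with the $W_k$. Another
application of It\^o's formula gives
\[
 1+4\int_0^\infty e^{-2s}B_k\,dB_k=4\int_0^\infty e^{-2s}B_k^2\,ds .
\]
Let $A\to\infty$, and let $a_{m+1}\to0$ with $m$ admissible. We
conclude that
\begin{equation}
\label{joint}
 \Big(\big(W_k(\lfloor\cdot/\alpha\rfloor)\big)_{k:\,a_k>0},\;
 \br{N}_\infty/\sigma^2\Big)\Longrightarrow
 \big((B_k)_{k:\,a_k>0},\;\Theta\big),
\end{equation}
with $\Theta$ as in~\eqref{Theta}.

\medskip\noindent\textit{Step 5: conditional normality.}
This step is a discrete form of the asymptotic version of Knight's
theorem \cite[Chapter~XIII]{RY}; we give the argument. Let
$Y=N/\sigma$. Over $\delta H$ steps, $\br{Y,W_k}$ changes by at most
$C(\delta\br{Y}_\infty)^{1/2}$. So \eqref{orth}, applied on a finite
grid of times, implies that
\begin{equation}
\label{orth2}
 \sup_{t\leq AH}|\br{Y,W_k}_t|\to0\quad\text{in probability.}
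\end{equation}

By~\eqref{Fstar}, we can choose $\delta_n\to0$ with
$\IP[F^*>\delta_n\sigma]\to0$. Fix $b>0$ and define the stopping time
\[
 T=\inf\{t:\|F_t\|_\infty>\delta_n\sigma\text{ or }\br{Y}_{t+1}>b\}.
\]
The increments of $Y_{\cdot\wedge T}$ are bounded by $4\delta_n$.
Moreover, $\br{Y}_T\leq b$, and
$\br{Y}_T-(\br{Y}_\infty\wedge b)\to0$ in probability.

Take compactly supported step functions $c_k$, for finitely many~$k$
with $a_k>0$, and put
\[
 Z_t=\theta Y_{t\wedge T}+\sum_k\sum_{s<t}c_k(\alpha s)\,dW_k(s).
\]
This martingale has uniformly vanishing increments and a uniformly
bounded bracket. Taylor's formula gives
\[
 \prod_t\IE[e^{i\,dZ_t}\mid\FF_t]
 =\exp\big(-\tfrac12\br{Z}_\infty+o(1)\big),
\]
with a uniform error. The process
$e^{iZ_t}/\prod_{s<t}\IE[e^{i\,dZ_s}\mid\FF_s]$ is a bounded martingale
of mean~$1$. Hence $\IE\exp(iZ_\infty+\frac12\br{Z}_\infty)\to1$. Also,
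by~\eqref{orth2},
\[
 \br{Z}_\infty=\theta^2(\br{Y}_\infty\wedge b)+\sum_k\int c_k^2+o(1)
 \quad\text{in probability.}
\]

The variables $Y_T$ are bounded in~$L^2$. Let $\bar Y$ be a
subsequential limit of~$Y_T$, taken jointly with~\eqref{joint}. Then
\[
 \IE\Big[e^{i\theta\bar Y+\theta^2(\Theta\wedge b)/2}\,
 e^{i\sum_k\int c_k\,dB_k}\Big]=\IE\,e^{i\sum_k\int c_k\,dB_k}.
\]
The exponentials on the right span a dense subspace of the
square-integrable functionals of $B=(B_k)_{k:\,a_k>0}$, and $\Theta$ is
a function of~$B$. Therefore
$\IE[e^{i\theta\bar Y}\mid B]=e^{-\theta^2(\Theta\wedge b)/2}$. Since
$\limsup\IP[Y_T\neq Y_\infty]\leq1/b$, letting $b\to\infty$ and
using~\eqref{DN} we obtain
\[
 \IE e^{i\theta D/\sigma}\longrightarrow\IE e^{-\theta^2\Theta/2}.
\]

It remains to compute the limit. For $r\in\R$, the function
$y(s)=I_0(re^{-s})$ satisfies $y''=r^2e^{-2s}y$, $y'\leq0$ and
$y(\infty)=1$. By It\^o's formula,
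\[
 \Big(\frac{y(0)}{y(s)}\Big)^{1/2}
 \exp\Big(\frac{y'(s)}{2y(s)}B_1(s)^2
 -\frac{r^2}2\int_0^se^{-2v}B_1(v)^2\,dv\Big)
\]
is a bounded martingale. Letting $s\to\infty$ gives the
Cameron--Martin formula
\[
 \IE\exp\Big(-\frac{r^2}2\int_0^\infty e^{-2s}B_1(s)^2\,ds\Big)
 =I_0(r)^{-1/2}.
\]
Taking $r=2a_k\theta$ for each~$k$ yields~\eqref{main}.
\end{proof}

We next treat the chains that mix too slowly for Theorem~\ref{t_main}
to apply.

\begin{proof}[Proof of Proposition~\ref{p_slow}]
Let $m$ be the multiplicity of~$\lambda_1$. Since $m/\lambda_1\leq H$,
we have $m\leq1/\eps_0$. Take a corresponding eigenfunction~$\phi$ with
$\|\phi\|^2=n$. As in~\eqref{deloc}, $|\phi|\leq\sqrt m$. Choose its
sign so that $K=\{\phi>0\}$ has at most $n/2$ sites. The positive part
of~$\phi$ satisfies $P\phi_+\geq(1-\lambda_1)\phi_+$, and its mean is
at least $1/(2\sqrt m)$. Hence
\[
 \IP[X^j_s\in K\text{ for all }s\leq t]\geq\frac{(1-\lambda_1)^t}{2m}.
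\]

By Proposition~\ref{p_basic}(ii), there is an integer $T\leq CH$ such
that, from any starting point, a walk misses at most $n/16$ sites in
$T$ steps with probability at least~$\frac12$. We have
$\lambda_1T\leq C/\eps_0$, and $\lambda_1\leq\frac12$ for large~$n$. So
both walks stay in~$K$ up to time~$8T$ with probability at least some
$p_0=p_0(\eps_0)>0$.

On this event, $u_{iT}-u_{(i+1)T}\leq n/16$ for some
$i\in\{0,\ldots,7\}$, and one of the colours occupies at most $n/4$
sites at time~$iT$. By symmetry, there is a deterministic~$i$ for which
the following event has probability at least $p_0/16$: colour~$2$
occupies at most $n/4$ sites at time~$iT$, and $X^2$ visits at most
$n/16$ sites of $U_{iT}$ in the next $T$ steps.

This event does not involve the steps of~$X^1$ after time~$iT$. Given
it, with probability at least~$\frac12$, the walk $X^1$ misses at most
$n/16$ sites in the next $T$ steps. In that case colour~$2$ ends with
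at most $3n/8$ sites, that is, $D\geq n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_iff}]
Condition~\eqref{crit} says that $\gamma_1/\Sigma\to0$. If it holds,
then $\eps=\gamma_1/n\leq\gamma_1/\Sigma\to0$. So Theorem~\ref{t_main}
applies with $a_k=0$ for all $k\geq1$, and the limit is standard
normal.

Suppose that it fails, and pass to a subsequence along which
$\gamma_1/\Sigma$ stays bounded away from~$0$. Along a further
subsequence, either $\eps\to0$ or $\eps$ stays bounded away from~$0$.
In the first case, Theorem~\ref{t_main} provides a subsequential limit
with $a_1>0$, and this limit has a positive fourth cumulant. In the
second case, Proposition~\ref{p_slow} and the bound $|D|\leq n$ show
that the variables $D/\sqrt{\Var D}$ are uniformly bounded. In neither
case is the limit standard normal.
\end{proof}

\end{document}
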